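\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ove}{\overline{\varepsilon}}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pv}{\,\mathrm{p.v.}\!\!}
\allowdisplaybreaks[2]

\title{Failure of the kinetic relation of the Allen-Cahn model for
phase interfaces with vanishing energy in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
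We determine for which materials the Allen-Cahn equation coupled to
linear elasticity approximates, on a time interval, the sharp
interface model without interface energy. The answer is decided by the
elastic energy $B(n)$ of a thin transformed layer with normal $n$. If
$B$ is constant, the diffuse interface converges to the sharp
interface. For every other material the approximation fails. We
construct exact solutions, which are at first exponentially close to a
planar front and which from an arbitrarily prescribed time on move
faster than this front by a factor $1+\gamma$. The number $\gamma$ can
be chosen freely in an interval, which depends neither on the
interface energy nor on the interface width. The limit of vanishing
interface energy is therefore not unique, and its speed is not a
function of the stress and the orientation. This applies to all
isotropic materials whose transformation strain is not a dilatation,
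and to all anisotropic cubic crystals with a dilatational
transformation strain.
\end{abstract}

\begin{center}
\parbox{.87\textwidth}{{\em Key words:} Allen-Cahn model with
elasticity, vanishing interface energy, kinetic relation, model error,
corrugated fronts, non-uniqueness of the sharp interface limit}
\end{center}

\section{Introduction}\label{S1}

This paper is concerned with the question whether the Allen-Cahn model
for phase transformations in elastic solids yields the correct motion
of an interface, which carries no energy. The model is the system
\begin{align}
-\operatorname{div}_x T&={\sf b},\label{E1.1}\\
T&=D\big(\ve(\nabla_xu)-\ove S\big),\label{E1.2}\\
\pa_tS&=-\frac{c}{EF}\Big(-\ove:T+\frac1F\psi'(S)-E^2F\Delta_xS\Big)
\label{E1.3}
\end{align}
for the displacement $u$, the stress $T$ and the order parameter $S$,
which are functions of $t$ and $x\in\R^3$. Here $\ve(\nabla_xu)$ is the
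symmetrized gradient, $D$ is a positive definite symmetric elasticity
tensor, the symmetric matrix $\ove$ is the transformation strain,
${\sf b}$ is the volume force and $c>0$ is a mobility. We assume that
the potential $\psi$ is real analytic and satisfies
\[
\psi>0\ \text{ on }(0,1),\qquad \psi=\psi'=0,\quad\psi''>0\ \text{ at
$0$ and $1$},
\]
and we put $c_1=\int_0^1\sqrt{2\psi}$. The parameters $E$ and $F$ are
those of Alber \cite{Al15}. The interface has the energy density
$c_1E$ and a width of order $EF$.

In the sharp interface model without interface energy, $S$ is replaced
by a function $\hat S$ with values $0$ and $1$, the equations
\eqref{E1.1}, \eqref{E1.2} hold with continuous displacement and
traction, and the interface moves in the direction of the phase
$\hat S=1$ with the normal speed
\begin{equation}\label{E1.4}
s_{\rm sharp}=-\frac{c}{c_1}\,\ove:\lan\hat T\ran .
\end{equation}
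In this kinetic relation $\lan\hat T\ran$ is the mean of the two
one-sided limits of the stress.

Alber \cite{Al15} compared the speeds in the two models at an instant,
at which $S$ coincides with an asymptotic solution built on a smooth
surface. He found that they differ by a curvature term of order $E$
and by a term of order $F$, uniformly in $E$. The cost estimates in
\cite{Al15,Al17} rest on this error law. A simulation needs the error
law on a time interval, and this is the problem we study.

We first describe the results informally. Let $B(n)$ be twice the
elastic energy density of a thin layer of the new phase with normal
$n$. If $B$ is constant, then the error law is correct: the two
interfaces stay at a distance $O(E+F)$ from each other. If $B$ is not
constant, then convergence fails, already for a plane in a homogeneous
stress field. Let this plane be $x\cdot n=s_{\rm sharp}t$. For suitable
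$n$ and suitable loads there is $\gamma_0>0$ such that for all
$0<\gamma\le\gamma_0$ and $t_*>0$ the plane
\begin{equation}\label{E1.5}
x\cdot n=s_{\rm sharp}\big(t+\gamma(t-t_*)_+\big)
\end{equation}
is the limit of exact solutions of \eqref{E1.1} -- \eqref{E1.3}, as $E$
and $F$ tend to zero in any manner. All these solutions are subject to
the same load, and at $t=0$ they differ from the planar front by a
perturbation of size $e^{-\kappa t_*/E}$. The driving force
$\ove:\lan\hat T\ran$ on the plane \eqref{E1.5} does not change at
$t=t_*$. Hence the limit violates \eqref{E1.4}, and no other relation
between speed, stress and orientation can take its place.

The reason is that the front develops corrugations, whose wavelength
and height are of order $E$. They disappear in the limit. Their slope
does not tend to zero, however, and the enlarged interface transforms
more material per unit time. An instability alone would not prove
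\eqref{E1.5}, since it only produces a displacement of order $E$. We
must follow the corrugated front for a time of order $1/E$ in its own
time scale, and we must do this uniformly in $F$, because an effect of
order $F$ would be consistent with the error law.

Our non-convergence results concern fronts in the whole space. We do
not prove them for closed interfaces in a bounded body, and we do not
treat the hybrid model of \cite{AZ13,Al17}.

The paper is organized as follows. Section~\ref{S2} contains the
statements of the theorems, their consequences for simulations, and
the discussion of isotropic and cubic materials. In Section~\ref{S3} we
transform the model to a system for the shape and the profile of the
front, which is regular for $F\to0$. Two points are essential here. The
equation for the shape is taken to be the balance of configurational
forces, in which the singular terms cancel exactly, and the elastic
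interaction is written as an integral over translations, which depends
analytically on the shape. In Section~\ref{S4} we construct fast
travelling waves, and in Section~\ref{S5} we connect them to the planar
front. Section~\ref{S6} treats the case of constant $B$.

We close with the earlier work. The sharp interface limit of
\eqref{E1.1} -- \eqref{E1.3} was derived formally in \cite{FG94}.
Convergence with fixed positive interface energy is proved in
\cite{MS95,FLS20} for the scalar Allen-Cahn equation and in \cite{AS15}
for the Cahn-Larch\'e system. For scalar equations the passage to a
first order motion is classical \cite{BSS93}. The function $B$ is due
to Khachaturyan \cite{Kh83}, and its constancy for isotropic materials
with dilatational strain is the Bitter-Crum theorem, see \cite{FPL99}.

It is well known that elastic stress can destabilize a flat interface
\cite{AT72,Gr86,Fr91,GT11}, and the subsequent roughening has been
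studied numerically, for example in \cite{AJM08}. That corrugations
accelerate a front is familiar from the theory of flames
\cite{Si77,TFH85}, and equation \eqref{E4.5} below contains the
Michelson-Sivashinsky equation as its leading part for large loads.
Unstable planar fronts also occur in the bidomain Allen-Cahn equation
\cite{MM16}, where zigzag fronts and their speed were investigated in
\cite{MMNS21}. We know of no earlier proof that the elastic Allen-Cahn
model has limits violating \eqref{E1.4}. Among the tools, the division
by the amplitude in Section~\ref{S3.3} is the device of Crandall and
Rabinowitz \cite{CR71}, and the comparison functions in
Section~\ref{S6} follow \cite{FM77,Ch92}.

\section{The limit of vanishing interface energy}\label{S2}

\subsection{Notations}\label{S2.1}

For $q\in\R^3\setminus\{0\}$ define the positive definite matrix $G(q)$
by $G(q){\sf u}=(D\ve({\sf u}\otimes q))q$, and set
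\[
{\sf u}(q)=G(q)^{-1}(D\ove)q,\qquad
\cT(q)=D\big(\ove-\ve({\sf u}(q)\otimes q)\big).
\]
Then $\cT(q)q=0$. The functions $\cT$ and
\begin{equation}\label{E2.1}
B(q)=\ove:\cT(q)=\ove:D\ove-(D\ove)q\cdot G(q)^{-1}(D\ove)q
\end{equation}
are rational, even and homogeneous of degree zero. Fourier
transformation shows that the stress generated by $S$ through
\eqref{E1.1}, \eqref{E1.2} is obtained with the multiplier $-\cT(q)$.

Let $n,e$ be orthogonal unit vectors and let ${\sf b}=0$. Suppose that
$S$ depends only on $t$, $x\cdot e$, $x\cdot n$, and is periodic in
$x\cdot e$ with mean value $\bar S$, and that $S-\bar S$ is square
integrable over a period strip. For a constant symmetric matrix $T_-$,
the applied load, the stress
\begin{equation}\label{E2.2}
T=T_--\cT(n)\bar S-\cT(-i\nabla_x)(S-\bar S)
\end{equation}
solves \eqref{E1.1}, \eqref{E1.2}. The displacement belonging to the
first two terms is $(D^{-1}T_-)x+{\sf u}(n)\int\bar S\,d(x\cdot n)$. We
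always use this solution. With
\[
g=\ove:T_-,\qquad s_0=\frac1{c_1}\Big(\frac12B(n)-g\Big),
\]
the plane $x\cdot n=cs_0t$, with $\hat S=1$ for $x\cdot n>cs_0t$, is a
solution of the sharp interface model.

The stability of this plane is governed by the functions
\[
b(p)=B(n)-B(n+pe),\qquad
m(p)=\frac1{2\pi c_1}\pv\int_\R\frac{b(p+r)-b(p)}{r^2}\,dr .
\]
We write $m$, $m'$, $m''$ for the values of $m(\cdot)$ and its
derivatives at $p=0$, and we set
\begin{equation}\label{E2.3}
\beta=\frac{m^2}{48}\big(6s_0^2-3(m')^2-4mm''-18m^2\big).
\end{equation}

\begin{defi}
The pair $(n,e)$ is called unstable if $m>0$.
\end{defi}

In Section~\ref{S2.5} we show that unstable pairs exist whenever $B$ is
not constant. For an unstable pair, $\beta>0$ holds for all
sufficiently large loads. For the two most common classes of materials
there are unstable pairs with $\beta>0$ for every load.

\subsection{The planar front}\label{S2.2}

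Let $S_0$ be the increasing solution of $S_0''=\psi'(S_0)$ with limits
$0$ and $1$ and with $S_0(0)=\frac12$. We write $\lan f_1,f_2\ran=\int_\R
f_1f_2\,d\rho$, so that $\lan S_0',S_0'\ran=c_1$. The operator
$L_0=-\pa_\rho^2+\psi''(S_0)$ has the kernel spanned by $S_0'$ and is
positive definite on the orthogonal complement $L^2_\perp$ of this
kernel. We denote the orthogonal projection onto $L^2_\perp$ by $\Pi$.
Set
\[
W(S)=\psi(S)+F\Big(\frac12B(n)S^2-gS\Big),
\]
and let $S_-=O(F)$, $S_+=1+O(F)$ be the zeros of $W'$ near $0$ and $1$.

\begin{lem}\label{L2.2}
For small $F$ there are $s=s_F=s_0+O(F)$ and a function $\Phi$ with
$\Phi'>0$ and $\Phi(\pm\infty)=S_\pm$ such that
\begin{equation}\label{E2.4}
\Phi''+Fs\Phi'=W'(\Phi).
\end{equation}
The function $\Phi-S_--(S_+-S_-)S_0$ and its derivatives with respect to
$\rho$ and $g$ are $O(Fe^{-\epsilon|\rho|})$ for some $\epsilon>0$,
locally uniformly in $g$.
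\end{lem}

\begin{proof}
Insert $\Phi=S_-+(S_+-S_-)S_0+\phi$, where $\phi\perp S_0'$ and
$\phi\cosh\epsilon\rho\in H^2$, and regard $\phi$ and $\varsigma=Fs$ as
unknowns. At $F=0$ the linearization is
$(\phi,\varsigma)\mapsto-L_0\phi+\varsigma S_0'$. It is invertible for
small $\epsilon$, so the implicit function theorem yields $\Phi$ and the
estimates. Multiplication of \eqref{E2.4} by $\Phi'$ gives
\begin{equation}\label{E2.5}
Fs\lan\Phi',\Phi'\ran=W(S_+)-W(S_-)=Fc_1s_0+O(F^2).
\end{equation}
On a fixed compact interval $\Phi'$ is close to $S_0'>0$. Outside of a
large interval $(\Phi,\Phi')$ runs on the local unstable or stable
manifold of a saddle point, where $\Phi'$ has no zeros.
\end{proof}

By \eqref{E2.2} and \eqref{E2.4}, the function $\Phi\big((x\cdot
n-cs_Ft)/EF\big)$ defines an exact solution of \eqref{E1.1} --
\eqref{E1.3}, the planar front. It converges to the sharp interface
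solution for $E,F\to0$.

\subsection{The main theorems}\label{S2.3}

By a corrugated front we mean a smooth solution of \eqref{E1.1} --
\eqref{E1.3} on $\R\times\R^3$, with ${\sf b}=0$ and with the stress
\eqref{E2.2}, which has the form
\begin{equation}\label{E2.6}
S(t,x)=\Phi\Big(\frac{x\cdot n-\zeta(t,x\cdot e)}{EF}\Big)
+w(t,x\cdot e,x\cdot n).
\end{equation}
Here $\zeta$ and $w$ are periodic in $x\cdot e$ with a period of order
$E$, and $\int w^2\,d(x\cdot n)\le CEF$. The constants in the next two
theorems depend on the material, on $(n,e)$ and on the load. They do not
depend on $E$, $F$, $t_*$, unless this is indicated.

\begin{theo}\label{T2.3}
Let $(n,e)$ be unstable and let $s_0\ne0$. There are $\gamma_0,F_0,C>0$
such that for all $0<\gamma\le\gamma_0$, $0<F\le F_0$ and $E>0$ there is
a corrugated front, which is a travelling wave and satisfies
\[
|\zeta-(1+\gamma)cs_Ft|\le CE .
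\]
\end{theo}

The initial interface of this wave has the distance $O(E)$ from a plane,
but its slope does not tend to zero. The main theorem says that the wave
develops from a perturbation of the planar front, which is small beyond
all orders.

\begin{theo}\label{T2.4}
Let $(n,e)$ be unstable, let $s_0\ne0$ and $\beta>0$. There are
$\gamma_0,F_0>0$, and to every $0<\gamma\le\gamma_0$ there are
$\kappa,C>0$, such that for all $0<F\le F_0$, $E>0$ and $t_*\ge0$ there
is a corrugated front with
\begin{align}
\big|\zeta-cs_F\big(t+\gamma(t-t_*)_+\big)\big|&\le CE,
&&t\in\R,\label{E2.7}\\
E^{-1}|\zeta-cs_Ft|+|\nabla_x\zeta|+|w|&\le Ce^{-\kappa(t_*-t)/E},
&&t\le t_*.\label{E2.8}
\end{align}
Moreover, for $t\le t_*$ and every $l\ge0$ the $x$-derivatives of order
$l$ of $(T,S)$ differ from those of the planar front by at most
$C_{F,l}E^{-l}e^{-\kappa(t_*-t)/E}$.
\end{theo}

\begin{coro}\label{C2.5}
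Assume that $B$ is not constant. Then there are $n$, $T_-$ and
$\gamma_0>0$ such that for all $0<\gamma\le\gamma_0$ and $t_*>0$ the
following holds. For $E,F\to0$ there are solutions of \eqref{E1.1} --
\eqref{E1.3} with the load $T_-$, whose initial data are exponentially
close to the planar front in the sense of \eqref{E2.8}, and for which
$(T,S)$ converges in $L^2_{\rm loc}$ to $(T_--\cT(n)\hat S,\hat S)$. The
function $\hat S$ jumps across the plane \eqref{E1.5}. For $t>t_*$ this
limit violates the kinetic relation \eqref{E1.4} by the factor
$1+\gamma$.
\end{coro}

\begin{proof}
By Lemma~\ref{L2.7} there is an unstable pair. Since $\ove\neq0$, we can
choose $T_-$ with $s_0\ne0$ and $\beta>0$. The convergence of $S$ follows
from \eqref{E2.6}, \eqref{E2.7} and Lemma~\ref{L2.2}. The $L^2$-norm of
$S-\bar S$ per unit area of the plane is $O(E^{1/2})$. As $\cT$ is
bounded, the last term in \eqref{E2.2} tends to zero. In the limit we
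have $\ove:\lan\hat T\ran=g-\frac12B(n)$ for all $t$, so the right hand
side of \eqref{E1.4} equals $cs_0$.
\end{proof}

The choice $t_*=E^{1/2}$ in Theorem~\ref{T2.4} shows that the deviation
can also begin at $t=0$.

Now let $B$ be equal to a constant $B_0$. Then $\ove:\cT(q)=B_0$, and the
driving force is local:
\begin{equation}\label{E2.9}
\ove:T=g(t,x)-B_0S .
\end{equation}
The function $g$ is determined by the volume force and by the load at
infinity, which we normalize as in \eqref{E2.2}. The kinetic relation
becomes $s_{\rm sharp}=\frac c{c_1}(\frac12B_0-g)$.

\begin{theo}\label{T2.6}
Let $B=B_0$, and let $g$ have bounded continuous derivatives up to order
two. Let $\Gamma(t)$, $0\le t\le t_1$, be a solution of the sharp
interface model in $\R^3$ with signed distance function $d$. Assume that
$\pa_td$, $\nabla_x\pa_td$ and $\nabla_x^2d$ are continuous and bounded
for $|d|\le d_0$. Then there are $q_0,C>0$ such that the following holds
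for all sufficiently small $E,F,d_1>0$. If $S$ is a bounded solution of
\eqref{E1.3}, \eqref{E2.9} with
\[
-q_0\le S(0,x)\le1+q_0,\qquad |S(0,x)-\hat S(0,x)|\le q_0\ \text{ for }
|d(0,x)|\ge d_1,
\]
then for $0\le t\le t_1$ the level set $\{S(t,\cdot)=\frac12\}$ lies
within the distance $C(d_1+E+F)$ from $\Gamma(t)$. At larger distances we
have $|S-\hat S|\le C\big(F+e^{-t/(CEF^2)}\big)$.
\end{theo}

Theorem~\ref{T2.6} allows much rougher perturbations than \eqref{E2.8}.
Together with Corollary~\ref{C2.5} it shows that {\em the Allen-Cahn
model approximates every smooth solution of the sharp interface model
without interface energy, stably under small perturbations of the initial
data, if and only if $B$ is constant.}

\subsection{Consequences for numerical simulations}\label{S2.4}

Suppose that an interface without energy is to be simulated and that $B$
is not constant. The instantaneous error law suggests that any accuracy
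can be reached by reducing $E$ and $F$ and refining the mesh. For the
solutions in Theorem~\ref{T2.4} the error in the position at a time
$t>t_*$ is
\[
\gamma c|s_0|(t-t_*)+O(E+F).
\]
It does not tend to zero. Since these are exact solutions, the error
cannot be removed by a better discretization. To exclude it up to the time
$t_*$, one must at least control the initial data with the accuracy
$e^{-\kappa t_*/E}$. Decreasing $E$ thus makes the simulation more
sensitive.

There is no contradiction to \cite{Al15}. The estimate proved there
concerns one instant and specially prepared data, and the curvature term
in it is $O(E)$ because the curvature is assumed to be bounded. On a
corrugated front the curvature is of order $1/E$. Test computations in
one space dimension, or with an isotropic material and a dilatational
transformation strain, cannot detect the effect.

\subsection{The function $B$ for isotropic and cubic materials}
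\label{S2.5}

\begin{lem}\label{L2.7}
(i) If $B$ is not constant, then there is an unstable pair.

(ii) If $D$ is isotropic, then $B$ is constant if and only if $\ove$ is a
multiple of the identity. If $D$ has cubic symmetry and $\ove$ is a
nonzero multiple of the identity, then $B$ is constant if and only if $D$
is isotropic.

(iii) For all materials in (ii) with non-constant $B$ there is an unstable
pair, for which $\beta>0$ holds for every load.
\end{lem}

\begin{proof}
For (i) let $n$ be a maximum point of $B$ on the unit sphere, and choose
$e$ such that $b\not\equiv0$. Then $b\ge0=b(0)$, whence $m>0$.

Suppose next that for some pair $(n,e)$
\begin{equation}\label{E2.10}
B(n\cos\vartheta+e\sin\vartheta)=a_0+\sum_{j\ge1}a_j\cos2j\vartheta,
\qquad a_j\ge0\text{ for }j\geq1,\quad\sum_{j\ge1}a_j>0 .
\end{equation}
With $p=\tan\vartheta$ the function
$e^{2ij\vartheta}=(\frac{1+ip}{1-ip})^j$ is bounded and holomorphic in the
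upper half plane. On such functions $|\pa_p|=-i\pa_p$. Since
$m(p)=-|\pa_p|b/(2c_1)$, we find
\[
m(p)=\frac1{c_1(1+p^2)}\sum_{j\ge1}ja_j\cos2j\vartheta .
\]
Thus $m>0$, $m'=0$ and $m''\le-6m$, and \eqref{E2.3} gives $\beta>0$.

For an isotropic material with Lam\'e constants $\lambda_L,\mu_L$ and with
$\sigma=D\ove$ we have on the unit sphere
\[
B(q)=\text{const}-\frac{|\sigma q|^2}{\mu_L}
+\frac{\lambda_L+\mu_L}{\mu_L(\lambda_L+2\mu_L)}(q\cdot\sigma q)^2 .
\]
This is constant if $\ove$, and hence $\sigma$, is a multiple of the
identity. Otherwise let $n,e$ be eigenvectors of $\sigma$ to different
eigenvalues. Then only $a_0,a_1,a_2$ occur in \eqref{E2.10}, and $a_2>0$.
After exchanging $n$ and $e$ if necessary we have $a_1\ge0$.

For a cubic material with $\sigma=\sigma_0I$ one computes for
$q=(\cos\vartheta,\sin\vartheta,0)$ that
\[
B(q)=\text{const}+\frac{\sigma_0^2c_{44}(c_{11}-c_{12})}{c_{11}+c_{12}}
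\,\frac1{N(\vartheta)},
\]
where
$N=c_{11}c_{44}+\frac18(c_{11}+c_{12})(c_{11}-c_{12}-2c_{44})
(1-\cos4\vartheta)$ is a positive minor of $G(q)$. If $D$ is not
isotropic, then $c_{11}-c_{12}\neq2c_{44}$. After a shift of $\vartheta$
we then have $N=N_0(1-N_1\cos4\vartheta)$ with $0<N_1<1$, and the geometric
series for $1/N$ yields \eqref{E2.10}.
\end{proof}

\section{The equations for a corrugated front}\label{S3}

In Sections~\ref{S3} -- \ref{S5} the unstable pair and the load are fixed,
$F$ is small and $s=s_F$. In the variables $\tau=ct/E$, $y=x\cdot e/E$,
$z=x\cdot n/E$ the parameter $E$ drops out, and \eqref{E1.3}, \eqref{E2.2}
become
\begin{equation}\label{E3.1}
F^2(S_\tau-S_{yy}-S_{zz})+W'(S)-FKS=0 .
\end{equation}
The operator $K$ has the symbol $b(q_1/q_2)$, where $(q_1,q_2)$ is dual to
$(y,z)$. It annihilates functions, which do not depend on $y$.

\subsection{Notations}\label{S3.1}

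Let $\frac34m\le k\le\frac54m$. We seek $S$ in the form
\begin{equation}\label{E3.2}
\begin{gathered}
S=U(\tau,\theta,\rho),\qquad U=\Phi(\rho)+w(\tau,\theta,\rho),\qquad
\lan w,S_0'\ran=0,\\
\theta=ky-\varphi(\tau),\qquad
\rho=\frac{z-s\tau-h_0(\tau)-h(\tau,\theta)}F,
\end{gathered}
\end{equation}
where $h$ and $w$ are $2\pi$-periodic in $\theta$ and $h$ has mean value
zero. For functions of $(\tau,\theta,\rho)$ we write $\pa_y=k\pa_\theta$
and $\Lambda=|\pa_y|$. A shift of $y$ by $l$ means a shift of $\theta$ by
$kl$. All constants are independent of $F$ and $k$.

Let $(\omega,j)\in\R\times\mathbb Z$ be dual to $(\tau,\theta)$. We use the
weights
\[
\varpi=(1+|\omega|+j^2)^{1/2},\qquad\varpi_r=\varpi^r\ \ (r=0,1,2),\qquad
\varpi_*=\frac\varpi{1+F\varpi}.
\]
Fix $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For a Hilbert space
${\sf H}$ and $r\in\{0,*,1,2\}$ let $X^r({\sf H})$ be the space of
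${\sf H}$-valued functions of $(\tau,\theta)$, for which
\begin{equation}\label{E3.3}
\|f\|_{r,{\sf H}}=\sup_{\tau_0\in\R}\Big(\sum_j\int\varpi^4\varpi_r^2\,
\big\|\big(\chi(\cdot-\tau_0)f\big)^\wedge(\omega,j)\big\|^2_{\sf H}\,
d\omega\Big)^{1/2}
\end{equation}
is finite. For scalar functions we omit ${\sf H}$.

The weight $\varpi^{-2}$ is square integrable. The weight
$\varpi^2\varpi_r$ is an increasing function of $\varpi$, which grows at
most by a fixed factor when $\varpi$ is doubled. Young's inequality
therefore shows that the elements of $X^0$ are bounded functions, and that
every bounded bilinear map of Hilbert spaces induces a bounded bilinear map
of the corresponding spaces $X^r$, uniformly in $F$. In particular, $X^r$
and $X^r(H^1)$ are algebras, and different choices of $\chi$ give
equivalent norms. We have
\[
X^2\subset X^1\subset X^*\subset X^0,\qquad F\|f\|_*\le\|f\|_0 .
\]
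For functions of $\theta$ alone $X^r$ is $H^{2+r}$, where $r=0,1,2$. For
functions of $\tau$ alone $X^0$ and $X^2$ are the uniformly local spaces
$H^1$ and $H^2$. The profile correction $w$ is taken from the space $\cV$
of functions with $\lan w,S_0'\ran=0$ and with finite norm
\[
\|w\|_\cV=\|w\|_{1,H^1}+F\|w\|_{2,L^2}+\|w\|_{*,H^2}.
\]
If $\Theta(\tau_0)>0$ is a bounded weight, we denote by $\|\cdot\|^\Theta$
the norms obtained by inserting the factor $\Theta(\tau_0)$ into
\eqref{E3.3}.

\begin{lem}\label{L3.1}
The operators
\[
F^2(\pa_\tau-\pa_y^2)+L_0:\cV\to X^*(L^2_\perp),\qquad
\pa_\tau-\pa_y^2-m\Lambda:X^2\to X^0,
\]
the second one restricted to the modes $|j|\ge2$, have uniformly bounded
inverses. There is $\epsilon_0>0$ such that this remains true in the norms
$\|\cdot\|^\Theta$, uniformly for all $\Theta$ with
$|(\ln\Theta)'|\le\epsilon_0$.
\end{lem}

\begin{proof}
Let $|\epsilon|\le2\epsilon_0$. If $\epsilon_0$ is small and $|j|\ge2$, then
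$|i\omega+\epsilon+k^2j^2-mk|j||\ge\varpi^2/C$. By the spectral theorem,
the solution $w\in L^2_\perp$ of
$\big(F^2(i\omega+\epsilon+k^2j^2)+L_0\big)w=f$ satisfies
\[
(1+F\varpi)^2\|w\|_{L^2}+(1+F\varpi)\|w\|_{H^1}+\|w\|_{H^2}
\le C\|f\|_{L^2}.
\]
We multiply by $\varpi_*$ and use that
$\varpi_*(1+F\varpi)^2\ge F\varpi^2$. This gives the asserted bounds in the
norms without localization, also after conjugation with
$e^{\epsilon\tau}$. Hence a right hand side supported near $\tau_1$
contributes to the solution near $\tau_0$ at most
$Ce^{-2\epsilon_0|\tau_0-\tau_1|}$ times its norm. Summation over a
partition of unity proves the bounds. The operators are injective, since
their symbols are invertible.
\end{proof}

\subsection{The elastic interaction}\label{S3.2}

The function $b$ is rational and bounded on $\R$, and $b(0)=0$. By partial
fraction decomposition there are a complex measure $\nu$ and
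$\epsilon>0$ with
\begin{equation}\label{E3.4}
b(p)=\int e^{irp}\,d\nu(r),\qquad\int d\nu=0,\qquad
\int e^{\epsilon|r|}\,d|\nu|(r)<\infty .
\end{equation}
Thus, after Fourier transformation in $z$, the operator $K$ is the integral
with respect to $\nu$ of the shifts of $y$ by $r/q_2$. Let $K_h$ denote $K$
in the coordinates \eqref{E3.2}. From now on the hat denotes the Fourier
transform in $\rho$, with dual variable $\xi=Fq_2$. Set
\[
h_y^l(y)=\frac{h(y+l)-h(y)}l,\qquad A(r,\xi)=-ir\,h^l_y,\qquad
l=\frac{Fr}\xi .
\]
A shift of $z$ by $h$ is the multiplication by $e^{-iq_2h}$. Therefore
\begin{equation}\label{E3.5}
\begin{gathered}
\widehat{K_hw}(y,\xi)=\int e^{A(r,\xi)}\,\hat w(y+l,\xi)\,d\nu(r),\\
\widehat{K_h\Phi}=\frac{\widehat{\Phi'}(\xi)}{i\xi}\,Q(\xi),\qquad
Q(\xi)=\int\big(e^{A(r,\xi)}-1\big)\,d\nu(r).
\end{gathered}
\end{equation}
For the second formula one applies $K$ to the square integrable function
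$\Phi((z-h)/F)-\Phi(z/F)$. We use \eqref{E3.5} also for complex $h$.

\begin{lem}\label{L3.2}
On a ball in $X^2$, which does not depend on $F$, the following expressions
are holomorphic in $h$ and satisfy
\begin{gather}
\|K_hw\|_{1,L^2}\le C\|w\|_{1,L^2},\label{E3.6}\\
F^{1/2}\|K_h\Phi\|_{1,L^2}+\|\pa_\rho K_h\Phi\|_{1,L^2}
+\|\lan K_h\Phi,\Phi'\ran\|_0\le C\|h\|_2 .\label{E3.7}
\end{gather}
Moreover $\|\lan K_0w,\Phi'\ran\|_0\le CF^{1/2}\|w\|_{1,L^2}$, and the
derivative of $h\mapsto\lan K_h\Phi,\Phi'\ran$ at $h=0$ differs from
$-c_1m\Lambda$ by an operator from $X^2$ to $X^0$ of norm $O(F)$.
\end{lem}

\begin{proof}
The operators act for each $\tau$ separately. We can thus localize in
$\tau$ and use Plancherel's theorem in $\xi$. The difference quotient
$h_y^l$ is an average of translates of $h_y$. Consequently
\[
\|A(r,\xi)\|_1\le C\|h\|_2\min\Big(|r|,\frac{|\xi|}F\Big),\qquad
\|A(r,\xi)-A(r,-\xi)\|_0\le C\|h\|_2\frac{r^2F}{|\xi|}.
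\]
In the algebra $X^1$ we have $\|e^A\|_1\le Ce^{C|r|\|h\|_2}$, which by
\eqref{E3.4} is integrable for small $\|h\|_2$. This proves the holomorphy,
the estimate \eqref{E3.6}, and
\begin{equation}\label{E3.8}
\begin{split}
\|Q(\xi)\|_1&\le C\|h\|_2\min\Big(1,\frac{|\xi|}F\Big),\\
\|Q(\xi)-Q(-\xi)\|_0&\le C\|h\|_2\min\Big(\frac{|\xi|}F,\frac F{|\xi|}\Big).
\end{split}
\end{equation}
The first two terms in \eqref{E3.7} are estimated by the first of these
inequalities, because $\widehat{\Phi'}$ is bounded and square integrable.
The third term is estimated by the second inequality, since
$|\widehat{\Phi'}|^2$ is even and hence
\begin{equation}\label{E3.9}
\lan K_h\Phi,\Phi'\ran=\frac1{2\pi i}\int_0^\infty
|\widehat{\Phi'}(\xi)|^2\big(Q(\xi)-Q(-\xi)\big)\frac{d\xi}\xi .
\end{equation}

On the mode $j$ the operator $K_0$ has the symbol $b(Fkj/\xi)$. Its
$L^2$-norm with respect to $\xi$ is at most $C(F|j|)^{1/2}$, which gives
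the estimate for $\lan K_0w,\Phi'\ran$. Finally, the linearization of
$K_h\Phi$ is $-F^{-1}K_0(h\Phi')$. Its product with $\Phi'$ acts on the mode
$j$ as multiplication by
\[
-\frac1{2\pi F}\int b\Big(\frac{Fkj}\xi\Big)|\widehat{\Phi'}(\xi)|^2d\xi
=-\frac{k|j|}{2\pi}\int\frac{b(p)+b(-p)}{2p^2}\,
\Big|\widehat{\Phi'}\Big(\frac{Fkj}p\Big)\Big|^2dp .
\]
By Lemma~\ref{L2.2},
\begin{equation}\label{E3.10}
\big||\widehat{\Phi'}(\xi)|^2-1\big|\le C\big(F+\min(1,\xi^2)\big).
\end{equation}
The multiplier is therefore equal to $-c_1mk|j|+O(Fj^2)$.
\end{proof}

\subsection{The system for the shape and the profile}\label{S3.3}

Set $\Omega=\varphi'$ and
\begin{equation}\label{E3.11}
\dot h=h_0'+h_\tau-\Omega h_\theta,\qquad\dot w=w_\tau-\Omega w_\theta .
\end{equation}
Insertion of \eqref{E3.2} transforms \eqref{E3.1} into $\cE=0$, where
\begin{multline}\label{E3.12}
\cE=F^2(\dot w-w_{yy})-F(s+\dot h-h_{yy})U_\rho+2Fh_yw_{y\rho}\\
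-(1+h_y^2)U_{\rho\rho}+W'(U)-FK_hU .
\end{multline}
For small $w$ we have $\lan S_0',U_\rho\ran\ne0$. Thus $\cE=0$ is
equivalent to the two equations $\lan\cE,U_\rho\ran=0$ and $\Pi\cE=0$. The
first one is the balance of configurational forces. With
$M=\lan U_\rho,U_\rho\ran$ and $M_0=\lan\Phi',\Phi'\ran$ we obtain from
\eqref{E2.5} that
\begin{multline}\label{E3.13}
-\frac1F\lan\cE,U_\rho\ran=M(\dot h-h_{yy})+s(M-M_0)-h_yM_y\\
+\lan K_hU,U_\rho\ran-F\lan\dot w-w_{yy},U_\rho\ran .
\end{multline}
No negative power of $F$ appears on the right hand side. Using
\eqref{E2.4}, we write the two equations as
\begin{align}
\dot h-h_{yy}-m\Lambda h+\frac{2s}{c_1}\lan S_0',w_\rho\ran&=R_1,
\label{E3.14}\\
F^2(\dot w-w_{yy})+L_0w&=R_2,\label{E3.15}
\end{align}
with
\begin{align*}
c_1R_1={}&(c_1-M)(\dot h-h_{yy})
-s\lan2(\Phi'-S_0')+w_\rho,w_\rho\ran+h_yM_y\\
&+F\lan\dot w-w_{yy},U_\rho\ran-\lan K_hU,U_\rho\ran-c_1m\Lambda h,\\
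R_2={}&\Pi\Big(\psi''(S_0)w-W'(U)+W'(\Phi)+Fsw_\rho
+F(\dot h-h_{yy})U_\rho\\
&\qquad-2Fh_yw_{y\rho}+h_y^2U_{\rho\rho}+FK_hU\Big).
\end{align*}
We regard $h,\dot h,w,\dot w$ as independent arguments of $R=(R_1,R_2)$,
where $\dot w\perp S_0'$, and use for them the norm
$\|h\|_2+\|\dot h\|_0+\|w\|_\cV+F\|\dot w\|_{0,L^2}$.

\begin{lem}\label{L3.3}
On a ball, which does not depend on $F$, the map $R$ is holomorphic and
uniformly bounded with values in $X^0\times X^*(L^2_\perp)$. It vanishes at
zero, and its derivative at zero has the norm $O(F^{1/2})$.
\end{lem}

\begin{proof}
The functions $h_y$, $M-M_0$ belong to $X^1$, and $w_\rho$ belongs to
$X^1(L^2)$. The functions $F(\dot w-w_{yy})$ and $w_{y\rho}$ are bounded in
$X^0(L^2)$. Together with Lemma~\ref{L3.2} and the identity
\begin{equation}\label{E3.16}
\lan K_hU,U_\rho\ran=\lan K_h\Phi,\Phi'\ran-\lan\pa_\rho K_h\Phi,w\ran
+\lan K_hw,U_\rho\ran
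\end{equation}
this bounds $R_1$. In $R_2$ we expand $W'(\Phi+w)$ into a power series,
which converges in $X^1(H^1)$ since $\psi$ is analytic. The terms
$F(\dot h-h_{yy})U_\rho$ and $Fh_yw_{y\rho}$ are estimated by means of
$F\|\cdot\|_*\le\|\cdot\|_0$, the term $h_y^2U_{\rho\rho}$ by the algebra
property of $X^*$, and $FK_hU$ by Lemma~\ref{L3.2}.

It remains to inspect the linear terms. By Lemma~\ref{L2.2}, the quantities
$c_1-M_0$, $\Phi'-S_0'$, $\Pi\Phi'$ and $\psi''(S_0)-W''(\Phi)$ are $O(F)$.
Orthogonality gives
$\lan\dot w-w_{yy},\Phi'\ran=\lan\dot w-w_{yy},\Phi'-S_0'\ran$. The term
$Fsw_\rho$ is $O(F)$, and the remaining linear terms are $O(F^{1/2})$ by
Lemma~\ref{L3.2}.
\end{proof}

Now we split off a real amplitude $a(\tau)$ and set
\begin{equation}\label{E3.17}
h=aH,\quad H=\cos\theta+\eta,\quad w=aV,\quad h_0'=av,\quad a'=\Sigma a,
\end{equation}
where $\eta$ contains only modes with $|j|\ge2$. Then $\dot h=a\dot H$ and
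$\dot w=a\dot V$, with
\[
\dot H=v+\eta_\tau+(\Sigma-\Omega\pa_\theta)H,\qquad
\dot V=V_\tau+(\Sigma-\Omega\pa_\theta)V .
\]
Let $R^{(l)}$ be the homogeneous part of degree $l$ of $R$. It acts for each
$\tau$ separately, so that powers of $a$ can be factored out. Put
\[
\tilde R=\sum_{l\ge1}a^{l-1}R^{(l)}(H,\dot H,V,\dot V),\qquad
\sigma_k=mk-k^2 .
\]
Then \eqref{E3.14}, \eqref{E3.15} are satisfied if
\begin{equation}\label{E3.18}
\begin{split}
v+(\Sigma-\sigma_k)\cos\theta+\Omega\sin\theta\hspace{12em}&\\
+(\pa_\tau-\pa_y^2-m\Lambda)\eta+\frac{2s}{c_1}\lan S_0',V_\rho\ran
&=\tilde R_1-(\Sigma-\Omega\pa_\theta)\eta,\\
F^2(V_\tau-V_{yy})+L_0V&=\tilde R_2-F^2(\Sigma-\Omega\pa_\theta)V .
\end{split}
\end{equation}
We consider $a\in X^2$ as given and
\[
Y=(v,\Sigma,\Omega,\eta,V)\in X^0\times X^0\times X^0\times X^2\times\cV
\]
as unknown, where $v,\Sigma,\Omega$ depend only on $\tau$. The equation
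$a'=\Sigma a$ is imposed afterwards. With $Y_k=(0,\sigma_k,0,0,0)$ and
$Y_\tau=(\eta_\tau,V_\tau)$ we abbreviate \eqref{E3.18} by
\begin{equation}\label{E3.19}
\cA(Y-Y_k)=\cG(Y,Y_\tau,a).
\end{equation}
The linear operator $\cA$ has a uniformly bounded inverse, also in the
weighted norms. Indeed, Lemma~\ref{L3.1} first yields $V$ and then $\eta$,
and the modes $|j|\le1$ of the first equation yield $v,\Sigma,\Omega$.

The map $\cG$ is holomorphic and acts for each $\tau$ separately. We measure
$Y_\tau$ by $\|\eta_\tau\|_0+F\|V_\tau\|_{0,L^2}$, which is at most
$C\|Y\|$. Lemma~\ref{L3.3} gives $\|\tilde R\|\le C(F^{1/2}+\|a\|_2)$ for
bounded $Y,Y_\tau$ and small $a$. By Cauchy's estimates we thus have for
$\|Y\|,\|Y_\tau\|\le\epsilon_1\le1$ that
\begin{equation}\label{E3.20}
\begin{split}
\|\cG(Y_k,0,a)\|&\le C(F^{1/2}+\|a\|_2),\\
\|\pa_{(Y,Y_\tau)}\cG\|&\le C(\epsilon_1+F^{1/2}+\|a\|_2).
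\end{split}
\end{equation}
We fix $\epsilon_1$ small enough for the contraction arguments below.

\section{The travelling waves}\label{S4}

\subsection{Solutions with constant amplitude}\label{S4.1}

\begin{lem}\label{L4.1}
There are $\alpha_0,k_0>0$ such that for small $F$, for $|k-m|\le k_0$ and
for complex constants $a=\alpha$ with $|\alpha|\le\alpha_0$ the system
\eqref{E3.19} has a unique small solution $Y(\alpha,k)$, which is
independent of $\tau$. It is holomorphic in $\alpha$, continuous in
$(\alpha,k)$, real for real $\alpha$, and satisfies
\begin{equation}\label{E4.1}
\|Y(\alpha,k)-Y_k\|\le C(|\alpha|+F^{1/2}),\qquad
|\Sigma(\alpha,k)-\sigma_k|\le C(|\alpha|^2+F^{1/2}).
\end{equation}
The function $\Sigma$ is even in $\alpha$. If a small $\tau$-independent
$\tilde Y$ solves \eqref{E3.19} up to a residue $\mathsf r$, then
$\|\tilde Y-Y(\alpha,k)\|\le C\|\mathsf r\|$.
\end{lem}

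\begin{proof}
By \eqref{E3.20}, the map $Y\mapsto Y_k+\cA^{-1}\cG(Y,0,\alpha)$ is a uniform
contraction of a small ball of $\tau$-independent functions. For fixed $Y$ it
is continuous in $k$, by dominated convergence in \eqref{E3.5}. The shift
$\theta\mapsto\theta+\pi$ of $(h,w)$ corresponds to the substitution
\[
\big(\alpha,v,\Sigma,\Omega,\eta(\theta),V(\theta)\big)\mapsto
\big(-\alpha,-v,\Sigma,\Omega,-\eta(\theta+\pi),-V(\theta+\pi)\big).
\]
This substitution maps solutions to solutions. Hence $\Sigma$ is even, and the
second estimate in \eqref{E4.1} follows from the first one by Cauchy's
estimates.
\end{proof}

\subsection{Asymptotic expansion of the solutions}\label{S4.2}

To compute $\Sigma$ and $v$ we compare \eqref{E3.13} with the sharp interface
model with interface energy. Define $J=(1+h_y^2)^{1/2}$ and
\begin{equation}\label{E4.2}
\cN(h)=-\frac1\pi\pv\int_\R\Big(\int_0^{h_y^l}m(-p)\,dp\Big)\frac{dl}l .
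\end{equation}

\begin{lem}\label{L4.2}
Let $h$, $\dot h$ be real trigonometric polynomials in $\theta$ of degree at
most three with small coefficients. Let $U=\Phi((\rho-\rho_0)/J)$, where
$\rho_0=\rho_0(J)$ is chosen such that $w=U-\Phi$ is orthogonal to $S_0'$, and
let $\dot w=(\Sigma-\Omega\pa_\theta)w$ with $|\Sigma|,|\Omega|\le1$. Then
$\|w\|_\cV\le C\|h\|_2^2$ and $\|\Pi\cE\|_{*,L^2}\le CF^{1/2}$, and
\begin{equation}\label{E4.3}
-\frac1{c_1F}\lan\cE,U_\rho\ran=\frac{s_0+\dot h}J-s_0
-\Big(\frac{h_y}J\Big)_y-\cN(h)+O(F^{1/2})\quad\text{in }X^0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\lan\Phi',S_0'\ran$ is close to $c_1$, the implicit function theorem
yields a smooth function $\rho_0$ with $\rho_0(1)=0$. Hence $w$ and its
derivatives are $O(\|h\|_2^2)$ and decay exponentially in $\rho$. By
\eqref{E2.4} we have $W'(U)-J^2U_{\rho\rho}=O(F)$. The other terms of
\eqref{E3.12} are $O(F)$ as well, except for $FK_h\Phi$, which is $O(F^{1/2})$.
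Moreover $M=M_0/J$. The terms of \eqref{E3.13}, which do not contain $K_h$,
thus give the first three terms on the right of \eqref{E4.3}, up to $O(F)$.

In \eqref{E3.5} we replace the shift $l=Fr/\xi$ by zero. By \eqref{E3.4} this
replaces $K_h$ by the multiplication with $b(-h_y)$. It changes the Fourier
transforms of $K_hw$ and $\pa_\rho K_h\Phi$ by $O(\min(1,F/|\xi|))$ in $X^0$,
and hence the functions by $O(F^{1/2})$ in $X^0(L^2)$. The last two terms in
\eqref{E3.16} therefore add up to
\[
b(-h_y)\big(-\lan\Phi',w\ran+\lan w,\Phi'+w_\rho\ran\big)+O(F^{1/2})
=O(F^{1/2}).
\]
By \eqref{E3.8} and \eqref{E3.10} we may replace $|\widehat{\Phi'}|^2$ by $1$
in \eqref{E3.9}, with an error $O(F)$. The resulting integral over $(\xi,r)$
converges absolutely, and the substitution $l=Fr/\xi$ turns it into
\[
\pv\int_\R\Gamma_0(h_y^l)\frac{dl}l,\qquad
\Gamma_0(p)=\frac1{2\pi i}\int\operatorname{sgn}r\,(e^{-irp}-1)\,d\nu(r).
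\]
From \eqref{E3.4} we get $m(p)=-\frac1{2c_1}\int|r|e^{irp}d\nu(r)$. Thus
$\Gamma_0'(p)=c_1m(-p)/\pi$, and the integral equals $-c_1\cN(h)$.
\end{proof}

\begin{lem}\label{L4.3}
If $\alpha_0$ is small enough, then for $0<\alpha\le\alpha_0$
\begin{equation}\label{E4.4}
|\Sigma(\alpha,k)+\beta\alpha^2|+\Big|v(\alpha,k)-\frac{s_0m^2}4\alpha\Big|
\le C\Big(\alpha^3+|k-m|+\frac{F^{1/2}}\alpha\Big).
\end{equation}
\end{lem}

\begin{proof}
We set the main part of \eqref{E4.3} equal to zero and multiply by $J$. The
result is $\dot h=s_0(J-1)+h_{yy}/J^2+J\cN(h)$. The operator $\cN$ is
holomorphic from a ball in $X^2$ to $X^0$, by the proof of Lemma~\ref{L3.2}.
Up to terms of fourth order the equation reads
\begin{multline}\label{E4.5}
\dot h=h_{yy}+m\Lambda h+\frac{s_0}2h_y^2+\frac{m'}{2\pi}\mathcal C_2(h)\\
-h_y^2h_{yy}+\frac m2h_y^2\Lambda h-\frac{m''}{6\pi}\mathcal C_3(h),
\end{multline}
where $\mathcal C_j(h)=\pv\int(h_y^l)^j\,dl/l$. The finite part of
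$\int e^{iql}l^{-j-1}dl$ is $i\pi(iq)^j\operatorname{sgn}q/j!$. Hence
$\mathcal C_1=-\pi\Lambda$, which we have already used, and the multilinear
symbols of $\mathcal C_2$ and $\mathcal C_3$ are
\begin{gather*}
-\frac{i\pi}2\big((q_1+q_2)|q_1+q_2|-q_1|q_1|-q_2|q_2|\big),\\
\frac\pi6\Big(|q_1+q_2+q_3|^3-\sum_{i<j}|q_i+q_j|^3+\sum_i|q_i|^3\Big).
\end{gather*}
The first symbol takes the values $-i\pi k^2$, $0$, $i\pi k^2$ at $(k,k)$,
$(k,-k)$, $(2k,-k)$. The second takes the value $-\frac23\pi k^3$ at
$(k,k,-k)$.

Let $k=m$. We insert
\[
h=2\operatorname{Re}\big(A_1e^{i\theta}+A_2e^{2i\theta}+A_3e^{3i\theta}\big),
\qquad A_1=\frac\alpha2,\qquad\dot h=\alpha v+(\Sigma-\Omega\pa_\theta)h
\]
into \eqref{E4.5}, with $A_j=O(\alpha^j)$ and $\Sigma,\Omega=O(\alpha^2)$. At
second order the modes $0$ and $2$ give
\[
\alpha v=s_0m^2A_1^2,\qquad A_2=-\frac14(s_0+im')A_1^2 .
\]
At third order only odd modes occur. The mode $3$ determines $A_3$, and the
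mode $1$ gives
\[
\Sigma-i\Omega=(2s_0+im')m^2A_2+\Big(\frac32m^4+\frac13m^3m''\Big)A_1^2 .
\]
Thus $v=s_0m^2\alpha/4$ and $\Sigma=-\beta\alpha^2$, with $\beta$ from
\eqref{E2.3}.

We keep these coefficients for $k\ne m$. The main part of \eqref{E4.3} is then
$O(\alpha^4+\alpha|k-m|)$. With $w$ from Lemma~\ref{L4.2} and $V=w/\alpha$ we
obtain a function $\tilde Y=O(\alpha)$, whose residue in \eqref{E3.19} is
bounded by the right hand side of \eqref{E4.4}. The last statement of
Lemma~\ref{L4.1} completes the proof.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T2.3}}\label{S4.3}

We choose a small number $\delta_0>0$ and afterwards $F_0$. By \eqref{E4.1},
the continuous function $\Sigma$ on the rectangle
$[0,\delta_0]\times[m-k_0,m+k_0]$ is positive for $k=m-k_0$ and negative for
$k=m+k_0$. Its zero set therefore contains a connected set, which joins the
sides $\alpha=0$ and $\alpha=\delta_0$. On the zero set we have
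\begin{equation}\label{E4.6}
|k-m|\le C(\delta_0^2+F^{1/2}).
\end{equation}
The continuous function $\alpha v(\alpha,k)/s$ vanishes for $\alpha=0$. At the
zeros of $\Sigma$ with $\alpha=\delta_0$ it is, by \eqref{E4.4} and
\eqref{E4.6}, equal to
\[
\frac{m^2}4\delta_0^2+O(\delta_0^3+F^{1/2})\ge\gamma_0,\qquad
\text{where }\gamma_0=\frac{m^2}8\delta_0^2 .
\]
Consequently, to every $0<\gamma\le\gamma_0$ there is a point $(\delta,k)$ with
\begin{equation}\label{E4.7}
\Sigma(\delta,k)=0,\qquad\delta\,v(\delta,k)=\gamma s,\qquad
\gamma/C\le\delta\le\delta_0 .
\end{equation}
The constant amplitude $a=\delta$ satisfies $a'=\Sigma a$. Thus \eqref{E3.2},
\eqref{E3.17} with $\varphi=\Omega\tau$ and $h_0=\gamma s\tau$ define a
travelling wave solution of \eqref{E3.1}. In the original variables it has the
form \eqref{E2.6} with $\zeta=cst+E(h_0+h)$.

It remains to note that every solution of the form \eqref{E3.2} with small
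$h\in X^2$, $w\in\cV$ is smooth. The difference
$S^\sharp=S-\Phi((z-s\tau)/F)$ is bounded, lies in $L^2$ of a period strip, and
solves
\begin{equation}\label{E4.8}
S^\sharp_\tau-\Delta S^\sharp=F^{-1}KS^\sharp
-F^{-2}\big(W'(\Phi+S^\sharp)-W'(\Phi)\big).
\end{equation}
As $K$ is bounded on every Sobolev space $H^l$, the usual parabolic bootstrap
applies. \qed

\section{Proof of Theorem~\ref{T2.4}}\label{S5}

Let $(\delta,k)$ be as in \eqref{E4.7}. We drop the argument $k$ and construct a
solution, whose amplitude grows from $0$ at $\tau=-\infty$ to $\delta$ at
$\tau=+\infty$. This requires three lemmas.

\begin{lem}\label{L5.1}
If $\beta>0$ and if $\delta_0$, $F_0$ are small enough, then
\begin{equation}\label{E5.1}
-3\beta\alpha\le\pa_\alpha\Sigma(\alpha)\le-\beta\alpha,\qquad
0\le\alpha\le2\delta_0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\Sigma$ is even, holomorphic and uniformly bounded, we have
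$\Sigma(\alpha)=\Sigma(0)+\Sigma_2\alpha^2+O(\alpha^4)$ and
$\pa_\alpha\Sigma=2\Sigma_2\alpha+O(\alpha^3)$. From \eqref{E4.1}, \eqref{E4.4}
and \eqref{E4.6} we obtain for every $0<\alpha_1\le\alpha_0$ that
\[
|\Sigma_2+\beta|\le C\big(\alpha_1+\alpha_1^{-2}\delta_0^2
+\alpha_1^{-3}F^{1/2}\big).
\]
We choose first $\alpha_1$, then $\delta_0$ and then $F_0$.
\end{proof}

For small $a\in X^2$ the function $Y(a):\tau\mapsto Y(a(\tau))$ is defined by
the power series of $Y(\alpha)$, which converges in our spaces by the algebra
property. It solves \eqref{E3.19} except for the terms containing $a'$. The next
lemma corrects this defect.

\begin{lem}\label{L5.2}
To all $a,\tilde a$ in a fixed small ball of $X^2$ there are functions $Z[a]$,
$Z[\tilde a]$, real for real amplitudes, such that $Y(a)+Z[a]$ solves
\eqref{E3.19} and such that, for all weights $\Theta$ from Lemma~\ref{L3.1},
\begin{align}
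\|Z[a]\|^\Theta&\le C\|a'\|_0^\Theta,\label{E5.2}\\
\|Z[a]-Z[\tilde a]\|&\le C\big(\|a'-\tilde a'\|_0
+\|a'\|_0\|a-\tilde a\|_2\big).\label{E5.3}
\end{align}
\end{lem}

\begin{proof}
Write $\pa_\alpha(\eta,V)(a)=(\eta_\alpha,V_\alpha)$ and treat $a_1=a'\in X^0$ as
an independent small parameter. Since $Y(a(\tau))$ solves the $\tau$-independent
system for each $\tau$, the equation for $Z$ is
\begin{multline*}
\cA Z=\cG\big(Y(a)+Z,\ a_1(\eta_\alpha,V_\alpha)+Z_\tau,\ a\big)
-\cG\big(Y(a),0,a\big)\\
-a_1(\eta_\alpha,F^2V_\alpha).
\end{multline*}
By \eqref{E3.20} the right hand side has a small Lipschitz constant with respect
to $Z$ and a bounded one with respect to $a_1$. It vanishes for $Z=0$, $a_1=0$.
The contraction principle gives a bounded holomorphic solution $Z(a,a_1)$ with
$Z(a,0)=0$. Cauchy's estimates then yield $\|\pa_{a_1}Z\|\le C$ and
$\|\pa_aZ\|\le C\|a_1\|_0$, which proves \eqref{E5.3}.

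The right hand side is local in $\tau$. Its norm near $\tau_0$ is therefore
bounded by a small multiple of the norm of $Z$ near $\tau_0$, plus a multiple of
the norm of $a_1$ near $\tau_0$. We multiply by $\Theta(\tau_0)$ and apply the
weighted bound for $\cA^{-1}$. Because $\Theta$ is bounded, $\|Z\|^\Theta$ is
finite and can be absorbed. This gives \eqref{E5.2}.
\end{proof}

Put $\kappa_0=\beta\delta^2/8$ and $\Theta_N(\tau)=\min(e^{\kappa_0\tau_+},N)$
for $N\ge1$. These weights are admissible in Lemma~\ref{L3.1} if $\delta_0$ is
small.

\begin{lem}\label{L5.3}
Let $f=f(\tau)$ be real with $\|f\|_0\le\delta^{5/2}$. If $\delta_0$ is small
enough, then the solution of
\begin{equation}\label{E5.4}
a'=a\big(\Sigma(a)+f\big),\qquad a(0)=\delta/2,
\end{equation}
exists on $\R$. It satisfies $0<a\le\delta e^{\kappa_0\tau}$ for $\tau\le0$, and
\begin{gather}
\|a\|_2\le C\delta,\qquad\|a'\|_0\le C\delta^3,\label{E5.5}\\
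\delta^2\sup_{\tau\ge0}\Theta_N|a-\delta|+\|a'\|_0^{\Theta_N}
\le C\big(\delta^3+\delta\|f\|_0^{\Theta_N}\big).\label{E5.6}
\end{gather}
If $\tilde a$ is the solution to a second such function $\tilde f$, then
\begin{equation}\label{E5.7}
\delta^2\|a-\tilde a\|_2+\|a'-\tilde a'\|_0\le C\delta\|f-\tilde f\|_0 .
\end{equation}
The constants do not depend on $\delta$ and $N$.
\end{lem}

\begin{proof}
We have $|f|\le\beta\delta^2/8$ and $\Sigma(\delta)=0$. By \eqref{E5.1}, the
function $\Sigma(\alpha)+f$ is at least $2\kappa_0$ for $0\le\alpha\le\delta/2$,
and it is negative for $\alpha=2\delta$. Hence $\delta/2\le a\le2\delta$ for
$\tau\ge0$, and $a\le\frac\delta2e^{2\kappa_0\tau}$ for $\tau\le0$. The estimates
\eqref{E5.5} follow from \eqref{E5.4} and from
\begin{equation}\label{E5.8}
a''=a'\big(\Sigma(a)+a\,\pa_\alpha\Sigma(a)+f\big)+af' .
\end{equation}

The function $\ell=\ln(a/\tilde a)$ solves
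\[
\ell'=-\varrho\,\ell+f-\tilde f,\qquad\ell(0)=0,
\]
where $\varrho(\tau)$ is a value of $-\alpha\,\pa_\alpha\Sigma(\alpha)$ at a point
between $a$ and $\tilde a$. For $\tau\ge0$ we have $2\kappa_0\le\varrho\le
C\delta^2$, so that $|\ell|\le C\delta^{-2}\sup|f-\tilde f|$. For $\tau\le0$ we
have $\int_{-\infty}^0|\varrho|\le C$, so that $|\ell|\le C|\tau|\sup|f-\tilde f|$.
In both cases
\[
|a-\tilde a|\le\max(a,\tilde a)\,|\ell|\le C\delta^{-1}\sup|f-\tilde f| .
\]
Taking differences in \eqref{E5.4} and \eqref{E5.8}, we obtain \eqref{E5.7}.

For $\tau\ge0$ the function $\ell=\ln(a/\delta)$ solves $\ell'=-\varrho\ell+f$,
with the same bounds for $\varrho$ and with $|\ell(0)|=\ln2$. Since
$0\le(\ln\Theta_N)'\le\kappa_0$, it follows that
$\Theta_N|\ell|\le\ln2+\kappa_0^{-1}\sup\Theta_N|f|$. Together with
$a'=a(-\varrho\ell+f)$ and \eqref{E5.8} this gives \eqref{E5.6}.
\end{proof}

\noindent{\bf End of the proof of Theorem~\ref{T2.4}.}
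We map $f$ to the solution $a$ of \eqref{E5.4} and then to the
$\Sigma$-component of $Z[a]$. By \eqref{E5.2} with $\Theta=1$ and by \eqref{E5.5},
the image has a norm at most $C\delta^3$. By \eqref{E5.3}, \eqref{E5.5} and
\eqref{E5.7}, the Lipschitz constant of the map is at most $C\delta$. For small
$\delta_0$ it thus has a fixed point in the ball $\|f\|_0\le\delta^{5/2}$.

For this fixed point $Y(a)+Z[a]$ solves \eqref{E3.19}. Its $\Sigma$-component is
$\Sigma(a)+f$, so that \eqref{E5.4} is the missing equation in \eqref{E3.17}. We
define
\[
\varphi(\tau)=\int_0^\tau\Omega,\qquad h_0(\tau)=\int_{-\infty}^\tau av,
\]
and obtain from \eqref{E3.2} a solution of \eqref{E3.1} for all $\tau\in\R$. It is
smooth, as shown in Section~\ref{S4.3}.

Next we determine its asymptotic behavior. From \eqref{E5.2} and \eqref{E5.6} we
get
\[
\|Z[a]\|^{\Theta_N}\le C\delta^3+C\delta\|Z[a]\|^{\Theta_N}.
\]
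We absorb the last term and let $N\to\infty$. This shows that $Z[a]$ and
$a-\delta$ are $O(e^{-\kappa_0\tau})$ for $\tau\ge0$. By \eqref{E4.7} we thus have
$h_0'=\gamma s+O(e^{-\kappa_0\tau})$ for $\tau\ge0$. For $\tau\le0$ the functions
$h_0'$, $h$, $h_y$ and $w$ are $O(a)=O(e^{\kappa_0\tau})$. Since
$\delta\ge\gamma/C$, the rate $\kappa_0$ has a positive lower bound, which does not
depend on $F$. It follows that
\begin{equation}\label{E5.9}
\begin{aligned}
|h_0+h-\gamma s\tau_+|&\le C,&&\tau\in\R,\\
|h_0|+|h|+|h_y|+|w|&\le Ce^{\kappa_0\tau},&&\tau\le0,
\end{aligned}
\end{equation}
with a constant depending on $\gamma$, but not on $F$.

Finally we use the translation invariance of the model and set
\[
\tau=\frac{c(t-t_*)}E,\qquad y=\frac{x\cdot e}E,\qquad
z=\frac{x\cdot n-cst_*}E .
\]
Then $S$ has the form \eqref{E2.6} with $\zeta=cst+E(h_0+h)$, and \eqref{E5.9}
becomes \eqref{E2.7}, \eqref{E2.8}, where $\kappa$ is the lower bound of
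$c\kappa_0$. For $\tau\le0$ the function $S^\sharp$ in \eqref{E4.8} is bounded by
$C_Fe^{\kappa_0\tau}$ in $L^2\cap L^\infty$. Parabolic smoothing on the interval
$[\tau-1,\tau]$ gives the same decay in every $H^l$, and by \eqref{E2.2} this
carries over to the stress. Rescaling proves the last statement of the theorem.
\qed

\section{Proof of Theorem~\ref{T2.6}}\label{S6}

By \eqref{E2.9}, the phase field equation is the scalar equation
\[
\mathcal PS=\frac{EF}c\,\pa_tS-E^2F\Delta_xS+\frac1FW'(S)=0,
\]
where $W$ depends on $g(t,x)$. For this equation the comparison principle holds.
We write $\Phi(\rho;g)$ and $s(g)$ for the profile and the speed from
Lemma~\ref{L2.2}. Since $W''$ is positive near $S_\pm$ and $\Phi'>0$, there are
$0<q_0\leq\frac18$ and $\varkappa,C>0$ with
\begin{equation}\label{E6.1}
\pm\big(W'(\Phi\pm q)-W'(\Phi)\big)\ge(2\varkappa-C\Phi')q,\qquad0\le q\le3q_0 .
\end{equation}

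Let $d$ be positive where $\hat S=1$. We truncate $d$ smoothly and monotonically,
such that it is unchanged for $|d|\le d_0/2$ and locally constant for $|d|\ge d_0$.
Define
\[
S^\pm=\Phi\Big(\frac{d\pm p(t)}{EF};g(t,x)\Big)\pm q(t),\qquad
q=2q_0e^{-\varkappa ct/(EF^2)}+C_1EF,
\]
where $p$ solves
\[
p'=cC_2(p+E+F+q/F),\qquad p(0)=d_1+C_3EF .
\]
Since $\int_0^{t_1}q/F\,dt\le CE$, we have $p\le C(d_1+E+F)\le d_0/4$ for small
parameters. With \eqref{E2.4} we compute
\begin{multline*}
\mathcal PS^\pm=\Phi'\Big(\frac{\pa_td\pm p'}c+s(g)-E\Delta_xd\Big)
+\frac{1-|\nabla_xd|^2}F\Phi''\\
\pm\frac{EF}cq'+\frac{W'(\Phi\pm q)-W'(\Phi)}F+O(E),
\end{multline*}
where the last term collects the derivatives of $\Phi$ with respect to $g$.

For $|d|\le d_0/2$ we have $|\nabla_xd|=1$, and the kinetic relation gives
$\pa_td/c+s(g)=O(|d|+F)$. Moreover $|d|\le p+EF|\rho|$, where $\rho$ is the first
argument of $\Phi$, and $\rho\Phi'$ is bounded. For $|d|\ge d_0/2$ the functions
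$\Phi'$ and $\Phi''/F$ are $O(E)$, by exponential decay. Using \eqref{E6.1} and
$EFq'/c\ge-\varkappa q/F$, we arrive at
\[
\pm\mathcal PS^\pm\ge\Phi'\Big(\frac{p'}c-C\Big(p+E+F+\frac qF\Big)\Big)
+\frac{\varkappa q}F-CE .
\]
The right hand side is nonnegative if $C_1$ and $C_2$ are large. If $C_3$ is large,
the assumptions on the initial data imply $S^-\le S\le S^+$ at $t=0$. By the
comparison principle these inequalities hold for $0\le t\le t_1$.

For $|d|\ge p+E$ we have $|\rho|\ge1/F$, hence
$|S-\hat S|\le q+CF<\frac12$. This proves both assertions of the theorem. \qed

\begin{thebibliography}{99}\small

\bibitem{AS15} H.~Abels, S.~Schaubeck: Sharp interface limit for the
Cahn-Larch\'e system. Asymptot. Anal. 91 (2015), 283--340.

\bibitem{Al15} H.-D.~Alber: Asymptotics and numerical efficiency of the
Allen-Cahn model for phase interfaces with low energy in solids.
arXiv:1505.05442.

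\bibitem{Al17} H.-D.~Alber: An alternative to the Allen-Cahn phase field model
for interfaces in solids -- numerical efficiency. arXiv:1704.01092.

\bibitem{AZ13} H.-D.~Alber, P.~Zhu: Comparison of a rapidly converging phase
field model for interfaces in solids with the Allen-Cahn model. J. Elasticity
111 (2013), 153--221.

\bibitem{AJM08} L.~Angheluta, E.~Jettestuen, J.~Mathiesen: The thermodynamics and
roughening of solid-solid interfaces. arXiv:0810.0120.

\bibitem{AT72} R.~J.~Asaro, W.~A.~Tiller: Interface morphology development during
stress corrosion cracking, I. Metall. Trans. 3 (1972), 1789--1796.

\bibitem{BSS93} G.~Barles, H.~M.~Soner, P.~E.~Souganidis: Front propagation and
phase field theory. SIAM J. Control Optim. 31 (1993), 439--469.

\bibitem{Ch92} X.~Chen: Generation and propagation of interfaces for
reaction-diffusion equations. J. Differential Equations 96 (1992), 116--141.

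\bibitem{CR71} M.~G.~Crandall, P.~H.~Rabinowitz: Bifurcation from simple
eigenvalues. J. Funct. Anal. 8 (1971), 321--340.

\bibitem{MS95} P.~de~Mottoni, M.~Schatzman: Geometrical evolution of developed
interfaces. Trans. Amer. Math. Soc. 347 (1995), 1533--1589.

\bibitem{FM77} P.~C.~Fife, J.~B.~McLeod: The approach of solutions of nonlinear
diffusion equations to travelling front solutions. Arch. Ration. Mech. Anal. 65
(1977), 335--361.

\bibitem{FLS20} J.~Fischer, T.~Laux, T.~M.~Simon: Convergence rates of the
Allen-Cahn equation to mean curvature flow: a short proof based on relative
entropies. SIAM J. Math. Anal. 52 (2020), 6222--6233.

\bibitem{FPL99} P.~Fratzl, O.~Penrose, J.~L.~Lebowitz: Modeling of phase
separation in alloys with coherent elastic misfit. J. Stat. Phys. 95 (1999),
1429--1503.

\bibitem{Fr91} E.~Fried: Aspects of the morphological character and stability of
two-phase states in non-elliptic solids. Dissertation, California Institute of
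Technology, 1991.

\bibitem{FG94} E.~Fried, M.~E.~Gurtin: Dynamic solid-solid transitions with phase
characterized by an order parameter. Physica D 72 (1994), 287--308.

\bibitem{GT11} Y.~Grabovsky, L.~Truskinovsky: Roughening instability of broken
extremals. Arch. Ration. Mech. Anal. 200 (2011), 183--202.

\bibitem{Gr86} M.~A.~Grinfeld: Instability of the separation boundary between a
non-hydrostatically stressed elastic body and a melt. Soviet Phys. Dokl. 31
(1986), 831--834.

\bibitem{Kh83} A.~G.~Khachaturyan: Theory of structural transformations in
solids. Wiley, New York, 1983.

\bibitem{MMNS21} H.~Matano, Y.~Mori, M.~Nara, K.~Sakakibara: Asymptotic behavior
of fronts and pulses of the bidomain model. arXiv:2105.00169.

\bibitem{MM16} Y.~Mori, H.~Matano: Stability of front solutions of the bidomain
equation. Comm. Pure Appl. Math. 69 (2016), 2364--2426.

\bibitem{Si77} G.~I.~Sivashinsky: Nonlinear analysis of hydrodynamic instability
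in laminar flames, I. Acta Astronautica 4 (1977), 1177--1206.

\bibitem{TFH85} O.~Thual, U.~Frisch, M.~H\'enon: Application of pole
decomposition to an equation governing the dynamics of wrinkled flame fronts.
J. Physique 46 (1985), 1485--1494.

\end{thebibliography}

\end{document}
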